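\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}

\title{A Proof of the Asymptotic Expansion for the Monomer-Dimer Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Federbush and Friedland derived a formal expansion, in powers of $1/d$, of the monomer-dimer entropy $\lambda_d(p)$ of $\Z^d$ at dimer density $p$. We prove that it is an asymptotic expansion to all orders, uniformly for $p\in[0,1]$, the dimer problem $p=1$ included. The error after $N-1$ terms is at most $(CN/d)^N$ for all $N$ and $d$, and this is best possible apart from the absolute constant $C$. For large $d$ we show that the rearranged series in powers of $p$ converges to the entropy for $p\le 1-e^{-cd}$. We also prove their conjecture that the entropy of a subset of $\Z^d$ never exceeds $\lambda_d(p)$.
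\end{abstract}

\maketitle

\noindent\textbf{Keywords and phrases:} monomer-dimer entropy, dimer constant, $1/d$ expansion, self-avoiding walks.

\section{Introduction}
\label{Intro}
The main aim of this paper is to determine the behavior, for large $d$, of the monomer-dimer entropy $\lambda_d(p)$. This is the exponential growth rate, per site, of the number of matchings that cover a fraction $p$ of a large box in $\Z^d$. Its existence goes back to Hammersley \cite{Ham}. We separate the mean field part and write
\begin{align}
\label{defE}
\lambda_d(p)=\frac12\bigl(p\log 2d-p\log p-2(1-p)\log(1-p)-p\bigr)+E_d(p).
\end{align}
Minc \cite{Minc} showed that $E_d(1)\to0$. By a formal cluster expansion, Federbush \cite{FedTerm} for $p=1$, and Federbush and Friedland \cite{FF} for all $p$, arrived at the prediction
\begin{align}
\label{series}
E_d(p)\sim\sum_{k=1}^\infty\frac{c_k(p)}{d^k},
\end{align}
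with polynomial coefficients beginning
\begin{align}
\label{c123}
c_1(p)=\frac{p^2}{8},\qquad c_2(p)=\frac{2p^3+3p^4}{96},\qquad c_3(p)=\frac{-5p^4+12p^5+8p^6}{192}.
\end{align}
Butera, Federbush and Pernici \cite{BFP} carried the computation to $c_{10}$. A program for making the cluster expansion rigorous was begun in \cite{FedProg}.

Much less had been proved. The lower asymptotic matching conjecture gives $E_d(p)\ge p^2/(8d)$. It was proved for $\Z^d$ in \cite{FF} and for all regular bipartite graphs by Gurvits \cite{Gur}, and was strengthened by Csikv\'ari \cite{CsVT,CsLMC}. In the other direction, Davies, Jenssen, Perkins and Roberts \cite{DJPR} found the sharp upper bound for general regular graphs. At $p=1$ it reduces to the Bregman bound used by Minc. To our knowledge the best published estimates for the dimer problem in high dimension were of the form
\begin{align}
\frac{1+o(1)}{8d}\le E_d(1)\le\frac{\log d+O(1)}{4d},
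\end{align}
so that even the first term of \eqref{series} was open. See \cite{He} for recent progress when $d=3$, and \cite{SS} for infrared bounds on the monomer correlations in high dimension.

We prove \eqref{series} in full. Theorem \ref{main} states that, with an absolute constant $C$,
\begin{align}
\label{mainbound}
\left|E_d(p)-\sum_{k=1}^{N-1}\frac{c_k(p)}{d^k}\right|\le\left(\frac{CN}{d}\right)^N\qquad\text{for all } d\ge1,\ N\ge1,\ p\in[0,1].
\end{align}
In particular the dimer entropy satisfies
\begin{align}
\lambda_d(1)=\frac12\log 2d-\frac12+\frac1{8d}+\frac5{96d^2}+\frac5{64d^3}+O\left(\frac1{d^4}\right).
\end{align}
Taking $N$ to be a small multiple of $d$ in \eqref{mainbound} gives upper and lower bounds for $\lambda_d(p)$ whose difference is exponentially small in $d$. Theorem \ref{coeffs} shows that \eqref{mainbound} is optimal up to the value of $C$, and that \eqref{series} diverges for almost every $p$.

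Two further conjectures were made in \cite{FF}. The first is that the rearrangement of \eqref{series} in powers of $p$,
\begin{align}
\label{pseries}
E_d(p)=\sum_{s=2}^\infty a_s(d)p^s,
\end{align}
converges on all of $[0,1]$. Convergence was known for small $p$ \cite{FedSmall}. For large $d$ we prove it for $p\le1-e^{-cd}$ (Theorem \ref{conv}). We do not settle the remaining interval, or small $d$. The second conjecture is that no sequence of subsets of $\Z^d$ has entropy above $\lambda_d(p)$. We prove it for every $d$ (Theorem \ref{subsets}).

We do not use the cluster expansion. We start from Godsil's tree of self-avoiding walks \cite{God}, which Ab\'ert, Csikv\'ari and Hubai \cite{ACH} applied to lattices, and replace it by the tree of walks with finite memory. Such walks are a classical tool for the $1/d$ expansion of the connective constant, see Kesten \cite{Kes} and Hara and Slade \cite{HS}. Graham \cite{Gra} proved the analogue of \eqref{mainbound} for that problem. The difficulty particular to our problem is that the dimer activity tends to infinity as $p\to1$. Two facts overcome it. With the density as parameter, the finite memory problem has no singularity at $p=1$. Also, the passage to infinite memory costs only a fixed power of $1/(1-p)$, and it gains a power of $1/d$ that grows with the memory.

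Section \ref{Prelim} collects known facts. Section \ref{Memory} solves the finite memory problem, and Section \ref{Compare} compares it with the true one. The expansion is proved in Section \ref{Asymptotic}, and its coefficients are studied in Section \ref{Coefficients}. Section \ref{Powers} treats \eqref{pseries}. Section \ref{Upper}, which is independent of Sections \ref{Memory} -- \ref{Powers}, treats subsets of $\Z^d$.

\section{Preliminary Results}
\label{Prelim}
The letters $C,c$ denote positive absolute constants, which may change from line to line. We put $\eps=1/(2d)$, except in Section \ref{Memory}, where $\eps$ is a complex variable. The coefficient of $p^s$ in $f$ is written $[p^s]f$.

For a finite graph $G$ let $Z_G(x)=\sum x^{\#F}$, summed over all matchings $F$. Let $\Pi_d(x)$ be the limit of $(\#\Lambda)^{-1}\log Z_\Lambda(x)$ over large $d$-dimensional tori $\Lambda$. The function $\lambda_d$ is continuous on $[0,1]$, and
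\begin{align}
\label{Legendre}
\lambda_d(p)=\inf_{x>0}\left\{\Pi_d(x)-\frac p2\log x\right\},
\end{align}
see \cite{Ham,FKLM,ACH}.

Let $T$ be the tree whose vertices are the self-avoiding walks $\gamma=(\gamma_0,\dots,\gamma_n)$ in $\Z^d$ with $\gamma_0=0$. We write $|\gamma|=n$. The children of $\gamma$ are its one-step extensions, and the root $o$ is the walk of length zero. Let $\chi\in\ell^2(T)$ be the indicator of $o$, and let $A$ be $\sqrt\eps$ times the adjacency operator of $T$. As for any tree with degrees at most $2d$, we have $\|A\|\le2$. It is proved in \cite[\S\S1--3]{ACH} that
\begin{align}
\Pi_d(\eps t)=\tfrac12\langle\chi,\log(1+tA^2)\chi\rangle,\qquad t>0,
\end{align}
and that the density
\begin{align}
\label{density}
\rho(t)=1-\langle\chi,(1+tA^2)^{-1}\chi\rangle
\end{align}
increases from $0$ to $1$ as $t$ runs over $(0,\infty)$. Hence $\lambda_d'(\rho(t))=-\frac12\log(\eps t)$. In view of \eqref{defE} this says
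\begin{align}
\label{Eprime}
2E_d'(q)=\log\frac{q}{t(1-q)^2},\qquad q=\rho(t).
\end{align}
Formula \eqref{density} defines a holomorphic function off the ray $(-\infty,-\|A\|^{-2}]$, with $\rho(t)=t+O(t^2)$. So $E_d$ extends holomorphically to a neighborhood of $0$, and $E_d(0)=E_d'(0)=0$. We define $a_s(d)$ to be its Taylor coefficients. Since $T$ is bipartite, we also have
\begin{align}
\label{resolvent}
1-\rho(t)=\bigl((1-\tau A)^{-1}\chi\bigr)(o),\qquad\tau^2=-t.
\end{align}

The next lemma will be used very close to $p=1$. Its lower bound is a weak form of an inequality of Csikv\'ari \cite{CsVT}. We include the short proof.

\begin{lemma}
\label{crude}
For $0<q<1$ we have $0\le E_d'(q)\le\frac12\log\frac1{1-q}$. In particular $0\le E_d\le\frac12$ on $[0,1]$.
\end{lemma}

\textbf{Proof.} Let $q=\rho(t)$. Let $X_\gamma\in(0,1]$ be the right side of \eqref{resolvent}, computed for the subtree formed by $\gamma$ and its descendants. Since $\tau$ is imaginary, these numbers are the limits of the corresponding numbers for the tree truncated at a large depth. The Schur complement formula gives
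\begin{align}
\label{cavity}
\frac1{X_\gamma}=1+\eps t\sum_{\gamma'\text{ child of }\gamma}X_{\gamma'}.
\end{align}
Let $X'$ be the common value at the children of $o$. Then $X_o=1-q$ and $q=tX_oX'$, so $2E_d'(q)=\log(X'/X_o)$. The upper bound follows from $X'\le1$.

Now $X'$ is the root value for the tree of self-avoiding walks that start at a neighbor of $0$ and avoid $0$. This tree is a copy of $T$ with some branches removed, each of which begins at an odd depth. Removing a branch amounts to replacing its value by $0$. By \eqref{cavity}, the value at a vertex is a decreasing function of the values at its children. Induction from the leaves of the truncated tree shows that the removal lowers the values at odd depth and raises those at even depth. Hence $X'\ge X_o$. \qed

\section{Walks with Finite Memory}
\label{Memory}
Fix an even integer $m\ge4$. To treat all dimensions at once we work in $\Z^\infty=\bigcup_d\Z^d$, with the $\ell^1$ norm $|\cdot|$. A \emph{state} is a sequence $\alpha=(\alpha_1,\dots,\alpha_k)$, $0\le k\le m-1$, such that $(0,\alpha_1,\dots,\alpha_k)$ is a self-avoiding walk. It records the recent past of a walk, seen from the present position. The empty state is written $\varnothing$.

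A unit vector $\be$ is \emph{forbidden} for $\alpha$ if it is one of the $\alpha_j$. Let $\nu(\alpha)$ be the number of forbidden vectors. If $\be$ is not forbidden, let $\alpha\be$ be the state
\begin{align*}
(-\be,\alpha_1-\be,\dots,\alpha_k-\be),
\end{align*}
with the last term dropped when $k=m-1$. For any function $f$ on states we agree that $f(\alpha\be)=0$ when $\be$ is forbidden.

Let $\mathcal F$ be the finite dimensional algebra of complex functions on states that are invariant under permutations and sign changes of the coordinates. Call $\be$ \emph{fresh} for $\alpha$ if it is orthogonal to every $\alpha_j$. Define linear operators on $\mathcal F$ by
\begin{align}
(Uf)(\alpha)=f(\alpha\be_*),\qquad (Qf)(\alpha)=\sum_{\be}\bigl(f(\alpha\be)-(Uf)(\alpha)\bigr),
\end{align}
where $\be_*$ is any fresh vector. The sum is over all unit vectors, and the fresh ones contribute zero. Note that $U1=1$, $Q1=-\nu$, $U\nu=1$ and $(Qf)(\varnothing)=0$. If $\alpha$ lies in $\Z^d$ and $\eps=1/(2d)$, then
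\begin{align}
\label{average}
\bigl((U+\eps Q)f\bigr)(\alpha)=\eps\sum_{\be\in\Z^d}f(\alpha\be).
\end{align}
The left side makes sense for every complex $\eps$. Put
\begin{align}
\mathcal D_m=\left\{(p,\eps)\in\mathbb C^2:\ m|\eps p|\max(1,|p|)<\tfrac1{2000}\right\}.
\end{align}

\begin{theorem}
\label{fixed}
There is a holomorphic map $Y:\mathcal D_m\to\mathcal F$, real for real $(p,\eps)$, such that $Y(\varnothing)=1$, $\|Y-1\|_\infty\le2m|\eps p|$ and
\begin{align}
\label{Yeq}
\frac1Y=1-p+\frac ph\,(U+\eps Q)Y,\qquad\text{where } h=h_m(p,\eps)=(UY)(\varnothing).
\end{align}
For fixed $m$ and $p$ we have $Y=1+p\eps\nu+O(\eps^2)$.
\end{theorem}

The proof uses a H\"older seminorm of the kind familiar from transfer operators. Put $\alpha_j=\infty$ for $j>k$, with $|\infty|=\infty$, and let
\begin{align}
r(\alpha,\beta)=\min\bigl\{\min(|\alpha_j|,|\beta_j|):\ \alpha_j\ne\beta_j\bigr\}\ge1,\qquad r(\alpha,\alpha)=\infty.
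\end{align}
For a parameter $L\ge2$ define
\begin{align}
[f]=\sup_{\alpha\ne\beta}L^{r(\alpha,\beta)-1}|f(\alpha)-f(\beta)|.
\end{align}
On $\mathcal F_0=\{f\in\mathcal F:f(\varnothing)=0\}$ this is a norm, with $\|f\|_\infty\le[f]$ and $[fg]\le2[f][g]$.

\begin{lemma}
\label{norms}
We have $[\nu]\le m$. For $y\in\mathcal F_0$ we have $[Uy]\le L^{-1}[y]$ and $[Qy]\le5mL[y]$.
\end{lemma}

\textbf{Proof.} Let $\alpha\ne\beta$ and $r=r(\alpha,\beta)$. If $r\ge2$, the two states have the same forbidden vectors. Since $0\le\nu\le m$, this gives $[\nu]\le m$.

Subtracting a vector $\be_*$ that is fresh for both states increases the norm of each of their terms by one. So $r(\alpha\be_*,\beta\be_*)\ge r+1$, which gives the bound for $U$.

Next we claim that $|y(\alpha\be)-y(\beta\be)|\le L^{2-r}[y]$ for every $\be$. If $r=1$, the left side is at most $2\|y\|_\infty\le L[y]$. If $r\ge2$, either $\be$ is forbidden for both states, or it is forbidden for neither and $r(\alpha\be,\beta\be)\ge r-1$. This proves the claim. All but at most $4m$ unit vectors are fresh for both states. Hence $[Qy]\le4m(L+L^{-1})[y]\le5mL[y]$. \qed

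\medskip
\textbf{Proof of Theorem \ref{fixed}.} Write $Y=1+y$ with $y\in\mathcal F_0$, and put
\begin{align*}
y_1=(Uy)(\varnothing),\qquad v=p\,(-\eps\nu+Uy-y_1+\eps Qy)\in\mathcal F_0.
\end{align*}
Then $h=1+y_1$, and \eqref{Yeq} reads $1/Y=1+v/h$. When $\|y\|_\infty<1$ this is equivalent to
\begin{align}
y=\Phi(y):=-v-yv-y_1y.
\end{align}
Take $L=20\max(1,|p|)$ and $b=m|\eps p|<1/2000$. By Lemma \ref{norms} the affine map $y\mapsto v$ has Lipschitz constant at most
\begin{align*}
|p|L^{-1}+5mL|\eps p|\le\tfrac1{10},
\end{align*}
and its value at $0$ has norm at most $b$. On the ball $[y]\le2b$ we therefore have $[v]\le1.2b$ and $|y_1|\le2b$. It follows that
\begin{align*}
[\Phi(y)]\le1.2b+4.8b^2+4b^2\le2b,
\end{align*}
and that $\Phi$ has Lipschitz constant at most $0.1+7b<\frac12$ on this ball. So the iterates $\Phi^n(0)$ converge to a fixed point $y$, with $\|\Phi^n(0)-y\|_\infty\le2^{-n}$ throughout $\mathcal D_m$. The iterates are real polynomials in $(p,\eps)$ that do not involve $L$. Hence $y$ is holomorphic, and real for real parameters.

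Finally, $p\eps\nu$ lies in the ball, and $U\nu=1$ gives $\Phi(p\eps\nu)=p\eps\nu+O(\eps^2)$. The last assertion follows because $\Phi$ is a contraction. \qed

\medskip
The theorem gives $|\log h_m|\le3m|\eps p|$ on $\mathcal D_m$. Expand
\begin{align}
\log h_m(p,\eps)=\sum_{k=1}^\infty g_{m,k}(p)\eps^k.
\end{align}
The functions $g_{m,k}$ are entire, and Cauchy's estimate in $\eps$ yields
\begin{align}
\label{Cauchy}
|g_{m,k}(p)|\le3m|p|\,\bigl(2000\,m|p|\max(1,|p|)\bigr)^{k-1}.
\end{align}
Letting $p\to\infty$ and $p\to0$, we see that $g_{m,k}$ is a polynomial containing only the powers $p^k,\dots,p^{2k-1}$.

\section{An Estimate of $\lambda_d(p)$ by Finite Memory}
\label{Compare}
From now on $\eps=1/(2d)$. We abbreviate $h(p)=h_m(p,\eps)$ and put
\begin{align}
E_{d,m}(p)=\frac12\int_0^p\log h(u)\,du,\qquad t(p)=\frac{p}{h(p)(1-p)^2},\qquad\theta=(4m\eps)^{m/4}.
\end{align}
This section is devoted to the following estimate.

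\begin{theorem}
\label{comparison}
Let $m\ge16$ be even and $m\eps<1/8000$. Then $|E_d(p)-E_{d,m}(p)|\le C\theta^{1/8}$ for all $p\in[0,1]$.
\end{theorem}

Let $T_m$ be the tree of walks $\gamma$ in $\Z^d$ from $0$ such that $\gamma_i\ne\gamma_j$ whenever $0<j-i\le m$. Let $A_m$ be $\sqrt\eps$ times its adjacency operator, and let $\sigma=\|A_m\|$. Since $T$ is a subtree of $T_m$, we have $\|A\|\le\sigma\le2$. The state of a walk of length $n$ is
\begin{align*}
(\gamma_{n-1}-\gamma_n,\dots,\gamma_{n-k}-\gamma_n),\qquad k=\min(n,m-1).
\end{align*}
The children of $\gamma$ in $T_m$ correspond to the steps that are not forbidden for its state. Let $Y_\gamma$ be the value of $Y$ at this state. Let $W(\gamma)$ be the product of the $Y_\eta$ over all initial segments $\eta$ of $\gamma$, including $\gamma$ itself.

Suppose that $(p,\eps)\in\mathcal D_m$, $p\ne1$ and $\tau^2=-t(p)$. By \eqref{average} and \eqref{Yeq}, the numbers $(1-p)Y_\gamma$ satisfy the recursion \eqref{cavity} on $T_m$, with $t=t(p)$. Substitution then shows that the function
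\begin{align}
\psi(\gamma)=(\tau\sqrt\eps)^{|\gamma|}(1-p)^{|\gamma|+1}W(\gamma)
\end{align}
satisfies, at each vertex of $T_m$,
\begin{align}
\label{psieq}
(1-\tau A_m)\psi=\chi.
\end{align}
If $\gamma'$ is a child of $\gamma$, then
\begin{align}
\label{ratio}
|\psi(\gamma')|^2=\frac{\eps|p|\,|Y_{\gamma'}|^2}{|h|}\,|\psi(\gamma)|^2\le2\eps|p|\,|\psi(\gamma)|^2.
\end{align}
We use $\psi$ as a trial function on $T$. Complex $p$ will be needed in Section \ref{Powers}.

\begin{lemma}
\label{trial}
Let $(p,\eps)\in\mathcal D_m$ and $0<|p|<1$. Assume that $t(up)\notin(-\infty,-\sigma^{-2}]$ for $0<u\le1$. Put $M=\max_{-\sigma\le\xi\le\sigma}|1-\tau\xi|^{-1}$. Then
\begin{align}
|\rho(t(p))-p|\le\frac{3M^3\theta\,|p|^{m/2}}{(1-|p|)^2}.
\end{align}
For $0<p<1$ the assumption holds, and $M=1$.
\end{lemma}

\textbf{Proof.} The last sentence is clear, since then $t(up)>0$ and $\tau$ is imaginary.

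We first identify $\psi$. If $|p|<\frac12$, then $\psi\in\ell^2(T_m)$ by \eqref{ratio}, so that \eqref{psieq} gives $\psi=(1-\tau A_m)^{-1}\chi$. In general, replace $p$ by $up$ and choose $\tau$ continuously in $u$. At each vertex, both sides of this identity are real analytic in $u\in(0,1]$, and they agree for small $u$. Thus the identity holds at $u=1$, and $\|\psi\|\le M$.

Next we use a commutator, as in the Combes--Thomas method. Let $H$ be multiplication by $\min(|\gamma|,n)$. As $H\chi=0$,
\begin{align*}
(1-\tau A_m)H\psi=\tau(HA_m-A_mH)\psi.
\end{align*}
The entries of $HA_m-A_mH$ are bounded in modulus by those of $A_m$, so its norm is at most $2$. Hence $\|H\psi\|\le2|\tau|M^2$. Apply the Cauchy--Schwarz inequality and let $n\to\infty$ to get
\begin{align}
\label{moment}
\sum_{\gamma\in T_m}|\gamma|\,|\psi(\gamma)|^2\le2|\tau|M^3.
\end{align}

Let $B$ be the set of vertices of $T_m\setminus T$ whose parent is in $T$. If $\gamma\in B$ has length $n$, then $\gamma_n=\gamma_i$ for some $i<n-m$. So $\gamma$ consists of a walk $\eta$ of length $n-m$, followed by $m$ steps that end at one of $|\eta|$ prescribed sites. Since $m$ is even, the Cauchy--Schwarz inequality at the midpoint shows that the number of $m$-step walks between two given sites is at most the number of closed $m$-step walks from $0$. The steps of a closed walk can be grouped into opposite pairs, so this number is at most $(m-1)!!\,(2d)^{m/2}\le(m/\eps)^{m/2}$. Now \eqref{ratio} and \eqref{moment} give
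\begin{align}
\label{leak}
\sum_{\gamma\in B}|\psi(\gamma)|^2\le(2\eps|p|)^m\left(\frac m\eps\right)^{m/2}\sum_{\eta\in T_m}|\eta|\,|\psi(\eta)|^2\le2\theta^2|p|^m|\tau|M^3.
\end{align}

By \eqref{psieq}, the restriction of $\psi$ to $T$ satisfies $(1-\tau A)\psi=\chi+\zeta$. Here $\zeta(\gamma)$ is $\tau\sqrt\eps$ times the sum of $\psi$ over the children of $\gamma$ that lie in $B$. There are at most $1/\eps$ children, so $\|\zeta\|^2\le|\tau|^2\sum_B|\psi|^2$. Apply $(1-\tau A)^{-1}$, which has norm at most $M$, and evaluate at $o$. Since $\psi(o)=1-p$, we deduce from \eqref{resolvent} and \eqref{leak} that
\begin{align*}
|\rho(t(p))-p|\le M\|\zeta\|\le\sqrt2\,\theta|p|^{m/2}|\tau|^{3/2}M^{5/2}.
\end{align*}
The lemma follows, because $|\tau|\le\sqrt2/(1-|p|)$ and $M\ge1$. \qed

\medskip
For $0<p<1$ with $(p,\eps)\in\mathcal D_m$, substituting $t=t(p)$ in \eqref{Eprime} gives
\begin{align}
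\label{key}
2E_d'(q)=\log h(p)+\log\frac qp-2\log\frac{1-q}{1-p},\qquad q=\rho(t(p)).
\end{align}

\textbf{Proof of Theorem \ref{comparison}.} We have $(p,\eps)\in\mathcal D_m$ for $|p|\le2$. Hence $\log h$ and its derivative are bounded by $1$ for $|p|\le1$. Put $\delta=\theta^{1/4}\le1/2000$. For $0<p\le1-\delta$, Lemma \ref{trial} shows that $q=\rho(t(p))$ satisfies
\begin{align*}
|q-p|\le3\delta\,p(1-p).
\end{align*}
So \eqref{key} yields $|E_d'(q)-E_{d,m}'(q)|\le C\delta$. By continuity these values of $q$ cover $(0,1-2\delta]$. By Lemma \ref{crude}, the integral of $|E_d'|+|E_{d,m}'|$ over $[1-2\delta,1]$ is at most $C\delta\log(1/\delta)$. Both $E_d$ and $E_{d,m}$ are continuous on $[0,1]$ and vanish at $0$. Therefore they differ by at most $C\delta\log(1/\delta)\le C\delta^{1/2}$. \qed

\section{The Asymptotic Expansion}
\label{Asymptotic}
\begin{theorem}
\label{main}
There are polynomials $c_k(p)$, containing only powers $p^s$ with $k<s\le2k$, and an absolute constant $C$, such that \eqref{mainbound} holds for all $d\ge1$, $N\ge1$ and $p\in[0,1]$. Moreover, for all $d\ge1$ and $s\ge2$,
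\begin{align}
\label{rearrange}
a_s(d)=\sum_{s/2\le k<s}\frac{[p^s]c_k}{d^k}.
\end{align}
\end{theorem}

By \eqref{rearrange}, the $c_k$ are obtained by collecting powers of $1/d$ in the Taylor series of $E_d$. They are therefore the polynomials computed from the Mayer series in \cite{BFP}, where this form of $a_s(d)$ is also discussed.

\medskip
\textbf{Proof.} Put $c_{m,k}(p)=2^{-k-1}\int_0^pg_{m,k}(u)\,du$. These polynomials contain only the stated powers, and $|c_{m,k}|\le(1000m)^k$ on $[0,1]$ by \eqref{Cauchy}. Let $m\ge32N$ be even and let $d>4000m$. Then $E_{d,m}=\sum_kc_{m,k}d^{-k}$ on $[0,1]$, and Theorem \ref{comparison} gives
\begin{align}
\label{withm}
\left|E_d(p)-\sum_{k=1}^{N-1}\frac{c_{m,k}(p)}{d^k}\right|\le C\left(\frac{2m}d\right)^{m/32}+2\left(\frac{1000m}d\right)^N\le\left(\frac{Cm}d\right)^N.
\end{align}
The coefficients of an asymptotic expansion are unique. Taking $N=k+1$ and $d\to\infty$, we conclude that $c_{m,k}$, and hence $g_{m,k}$, is the same for all even $m\ge64k$. Denote these polynomials by $c_k$ and $g_k$. By uniqueness again, we may replace $c_{m,k}$ by $c_k$ in \eqref{withm}. The choice $m=32N$ proves \eqref{mainbound} for $d>128000N$.

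Suppose that $d\le128000N$, and let $R=256000N/d\ge2$. We have $|c_k|\le(64000k)^k$ on $[0,1]$, and $|E_d|\le\frac12$ by Lemma \ref{crude}. So the left side of \eqref{mainbound} is at most $1+R+\dots+R^{N-1}\le R^N$, as required.

To prove \eqref{rearrange}, fix $d$ and $s$, and take $m=64s$. As $p\downarrow0$, Lemma \ref{trial} gives $\rho(t(p))=p+O(p^{m/2})$. By \eqref{key}, $E_d'(q)=E_{d,m}'(q)+O(q^{m/2-1})$. Hence $a_s(d)=[p^s]E_{d,m}$, which is the right side of \eqref{rearrange}. \qed

\medskip
For later use, apply \eqref{Cauchy} with memory $\min(m,64k)$. This gives
\begin{align}
\label{gbound}
|g_{m,k}(p)|\le\bigl(C\min(k,m)\bigr)^k\qquad\text{for }|p|\le2.
\end{align}

\section{The Coefficients of the Expansion}
\label{Coefficients}
Let $\kappa_k$ be the number of partitions of $\{1,\dots,2k\}$ into pairs such that no nonempty proper subinterval is a union of pairs. Thus $\kappa_1=\kappa_2=1$ and $\kappa_3=4$. Any pairing that matches $\{1,\dots,k\}$ with $\{k+1,\dots,2k\}$ and contains $\{1,k+1\}$ qualifies. So $\kappa_k\ge(k-1)!$.

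\begin{theorem}
\label{coeffs}
\hfill
\begin{enumerate}[A)]
\item The polynomials $c_1,c_2,c_3$ are given by \eqref{c123}.
\item For every $k\ge1$ we have $[p^{2k}]c_k=\kappa_k/(2^{k+2}k)$.
\item We have $\max_{[0,1]}|c_k|\ge(ck)^k$. Hence \eqref{mainbound} is optimal for every $N$, up to the value of $C$.
\item For almost every $p\in[0,1]$, the series \eqref{series} diverges for all $d$.
\end{enumerate}
\end{theorem}

We need a finite memory version of the path identity of Heilmann and Lieb \cite{HL}. Their identity is also the main tool in \cite{CsVT}. Let $\be_1$ be the first coordinate vector.

\begin{lemma}
Let $(p,\eps)\in\mathcal D_m$. Then
\begin{align}
\label{paths}
h-1=\sum_\gamma\left(\frac{p\eps}h\right)^{|\gamma|}W(\gamma)W(\hat\gamma).
\end{align}
The sum is over the self-avoiding walks $\gamma$ in $\Z^d$ from $0$ to $\be_1$ of length $n<m$, and $\hat\gamma$ is the walk $(\be_1,\gamma_0,\dots,\gamma_{n-1})$ translated to start at $0$.
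\end{lemma}

\textbf{Proof.} Let $\eta$ be a self-avoiding walk from $0$ of length $j\le m-1$ that avoids $\be_1$. Let $\beta$ be its state, and let $\alpha$ be the state of $(\be_1,\eta_0,\dots,\eta_j)$. Put $\Delta(\eta)=Y(\alpha)-Y(\beta)$. Then $\Delta(o)=h-1$, and $\Delta(\eta)=0$ if $j=m-1$. For $j<m-1$, subtract the equations \eqref{Yeq} at $\alpha$ and $\beta$ to obtain
\begin{align*}
\Delta(\eta)=-\frac{p\eps}h\,Y(\alpha)Y(\beta)\sum_{\be\in\Z^d}\bigl(Y(\alpha\be)-Y(\beta\be)\bigr).
\end{align*}
The summand is $0$ if the step $\be$ leads to a site of $\eta$, and it is $-Y(\beta\be)$ if the step leads to $\be_1$. Otherwise it is the value of $\Delta$ at the extended walk. Iterate, and note that every walk from $0$ to $\be_1$ has odd length. \qed

\medskip
\textbf{Proof of Theorem \ref{coeffs}.} For fixed $k$ and $d\to\infty$, the number of self-avoiding walks of length $2k-1$ from $0$ to $\be_1$ is
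\begin{align}
\label{count}
\kappa_k\,\eps^{1-k}\,(1+O(\eps)).
\end{align}
Indeed, adding the step $-\be_1$ gives a closed walk, which uses at most $k$ coordinates. The walks that use fewer number $O(d^{k-2})$. A walk that uses exactly $k$ is specified by the pairing of its opposite steps, and by one of $(2d-2)(2d-4)\cdots(2d-2k+2)$ choices of directions. It is self-avoiding precisely when the pairing is one of those counted by $\kappa_k$.

A) Fix $m=192$ and $p$, and let $d\to\infty$. The walk of length one has $W(\gamma)=W(\hat\gamma)=h$, and contributes $p\eps h$ to \eqref{paths}. There are $2d-2$ walks of length three. For these, $\gamma$ and $\hat\gamma$ both run along three sides of a square, and $\nu$ takes the values $0,1,1,2$ on the initial segments. By Theorem \ref{fixed}, both weights equal $1+4p\eps+O(\eps^2)$, and $h=1+p\eps+O(\eps^2)$. Using \eqref{count} for the longer walks, we find
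\begin{align*}
h\,(1-p\eps)=1+p^3\eps^2(1-2\eps)(1+5p\eps)+4p^5\eps^3+O(\eps^4).
\end{align*}
Taking logarithms gives
\begin{align*}
g_1=p,\qquad g_2=\tfrac12p^2+p^3,\qquad g_3=-\tfrac53p^3+5p^4+4p^5.
\end{align*}
Since $c_k=2^{-k-1}\int_0^pg_k$, we arrive at \eqref{c123}.

B) Fix $m$, and fix $u>0$ with $2000mu^2<1$. Put $p=u/\sqrt\eps$ and let $d\to\infty$. Then $(p,\eps)\in\mathcal D_m$ for large $d$, and $\|Y-1\|_\infty\to0$. By \eqref{paths} and \eqref{count},
\begin{align*}
\lim p\log h=\lim p\,(h-1)=\sum_{k\le m/2}\kappa_ku^{2k}.
\end{align*}
On the other hand $p\log h=\sum_kp\,g_{m,k}(p)\eps^k$. By \eqref{Cauchy} the $k$th term is at most $(2000mu^2)^k$ in modulus, and it tends to $u^{2k}[p^{2k-1}]g_{m,k}$. Dominated convergence and comparison of coefficients give $[p^{2k-1}]g_{m,k}=\kappa_k$ for $k\le m/2$. Take $m=64k$ and integrate.

C) We use P\'olya's inequality \cite{AZ}: if $f$ is monic of degree $n$, then $\{x\in\mathbb R:|f(x)|\le R\}$ has measure at most $4(R/2)^{1/n}$. By B), $c_k$ has degree $2k$ and leading coefficient at least $(ck)^k$. Hence
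\begin{align}
\label{Polya}
\operatorname{meas}\{p\in[0,1]:|c_k(p)|\le R\}\le Ck^{-1/2}R^{1/(2k)}.
\end{align}
The choice $R=\max_{[0,1]}|c_k|$ gives the lower bound. By Theorem \ref{main}, $d^N$ times the left side of \eqref{mainbound} tends to $|c_N(p)|$ as $d\to\infty$, so optimality follows.

D) For $R=k^{k/2}$ the measure in \eqref{Polya} tends to $0$. If \eqref{series} converges at $p$ for some $d$, then $p$ lies in all but finitely many of these sets. Such $p$ form a null set. \qed

\section{The Series in Powers of $p$}
\label{Powers}
\begin{theorem}
\label{conv}
There are absolute constants $c>0$ and $d_0$ such that the following hold for $d\ge d_0$.
\begin{enumerate}[A)]
\item The series $\sum_sa_s(d)p^s$ converges for complex $|p|\le1-e^{-cd}$. Its sum is $E_d(p)$ for $0\le p\le1-e^{-cd}$.
\item For all $p\in[0,1]$ and $2\le n\le e^{cd}$,
\begin{align*}
\left|E_d(p)-\sum_{s=2}^na_s(d)p^s\right|\le2^{-n}+e^{-cd}.
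\end{align*}
\end{enumerate}
\end{theorem}

In this section $d$ is large, and $m$ is the largest even integer with $m\eps<1/8000$ and $Cm\eps\le\frac12$, where $C$ is the constant in \eqref{gbound}. Then $\theta\le e^{-cd}$.

\begin{lemma}
\label{slit}
For $|p|<1$ we have $t(p)\notin(-\infty,-\sigma^{-2}]$. The constant in Lemma \ref{trial} satisfies $M\le16(1-|p|)^{-3}$.
\end{lemma}

\textbf{Proof.} For $k\ge2$ and $|p|\le2$, \eqref{gbound} gives $|g_{m,k}(p)|\eps^k\le(Ck\eps)^22^{2-k}$. Hence $|\log h-p\eps|\le C\eps^2$ for $|p|\le2$. By Cauchy's estimate, $\operatorname{Re}\,(\log h)'>0$ for $|p|\le1$. Since $\log h$ is real on the real axis, $h$ is increasing on $[-1,1]$, and $0<\arg h<1$ in the upper half of the unit disc.

We have $t=K/h$, where $K(p)=p/(1-p)^2$ is the Koebe function. It maps the unit disc conformally onto $\mathbb C\setminus(-\infty,-\frac14]$, and $0<\arg K<\pi$ in the upper half of the disc. There $\arg K-\arg h\in(-1,\pi)$, so $t$ is not a negative number. The lower half follows by symmetry, and $t\ge0$ on $[0,1)$.

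It remains to treat $-1<p<0$. At $p=-1$ we may take $\tau>0$. Then $\psi$ is positive, and $A_m\psi\le\tau^{-1}\psi$ by \eqref{psieq}. The Schur test gives $\sigma\le\tau^{-1}$, that is, $|t(-1)|\le\sigma^{-2}$. For $-1<p<0$ we have $|K(p)|<|K(-1)|$ and $h(p)>h(-1)$. So $|t(p)|<\sigma^{-2}$, and the first assertion is proved.

By the Schwarz lemma we can now write $\sigma^2t(p)=4K(\omega)$ with $|\omega|\le|p|$. For $\xi=\sigma\sin(\phi/2)$ with $\phi$ real,
\begin{align*}
|1+t\xi^2|=\frac{|1-\omega e^{i\phi}|\,|1-\omega e^{-i\phi}|}{|1-\omega|^2}\ge\frac{(1-|p|)^2}4.
\end{align*}
Finally, $(1-\tau\xi)^{-1}=(1+\tau\xi)/(1+t\xi^2)$ and $|1+\tau\xi|\le4/(1-|p|)$. \qed

\medskip
\textbf{Proof of Theorem \ref{conv}.} By Lemmas \ref{trial} and \ref{slit}, $q(p)=\rho(t(p))$ is holomorphic in the unit disc, and
\begin{align*}
|q(p)-p|\le C\theta|p|(1-|p|)^{-11}.
\end{align*}
Put $\delta=\theta^{1/13}$, which is exponentially small in $d$. Then $|q(p)-p|\le C\delta^2|p|<\delta$ for $|p|\le1-\delta$. By Rouch\'e's theorem, each $q$ with $|q|\le1-2\delta$ has exactly one preimage $p$ with $|p|<1-\delta$, counted with multiplicity. This preimage is a holomorphic function of $q$. The ratios $q/p$ and $(1-q)/(1-p)$ are within $C\delta$ of $1$. For real $q>0$ the preimage is real by uniqueness, and hence positive.

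Thus the right side of \eqref{key} is holomorphic for $|q|<1-2\delta$, and it equals $2E_d'(q)$ for $0<q<1-2\delta$. This proves A).

The same formula gives $|E_d-E_{d,m}|\le C\delta$ on this disc. Therefore
\begin{align*}
|a_s(d)-[p^s]E_{d,m}|\le C\delta(1-2\delta)^{-s}.
\end{align*}
For $n\le\delta^{-1/2}$, the Taylor polynomials of degree $n$ of the two functions thus differ by at most $C\delta^{1/2}$ on $[0,1]$. Since $|E_{d,m}|\le1$ for $|p|\le2$, its Taylor remainder on $[0,1]$ is at most $2^{-n}$. Combine these bounds with Theorem \ref{comparison} to deduce B). \qed

\section{An Upper Estimate for Subsets of $\Z^d$}
\label{Upper}
\begin{theorem}
\label{subsets}
Let $d\ge1$, let $S\subset\Z^d$ be finite and nonempty, and let $0\le2\ell\le\#S$. The number of ways to place $\ell$ disjoint dimers in $S$ is at most
\begin{align*}
\exp\bigl(\#S\cdot\lambda_d(2\ell/\#S)\bigr).
\end{align*}
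\end{theorem}

Since $\lambda_d$ is continuous, any sequence of finite subsets of $\Z^d$ has $p$-entropy at most $\lambda_d(p)$. This is Conjecture 2.1 of \cite{FF}, the hypothesis under which the two recursive upper bounds of \cite[\S4]{FF} were derived. The proof is an application of the chessboard argument of \cite{FILS}. Reflection positivity was used for dimers by Heilmann and Lieb \cite{HL2}.

\medskip
\textbf{Proof.} Fix $x>0$, and let $\Lambda$ be a torus whose side $n\ge4$ is a power of $2$. For $V\subseteq\Lambda$ let $Z(V)$ be $Z_G(x)$ for the subgraph $G$ induced by $V$. Put
\begin{align*}
\varphi(V)=\log Z(V)-\frac{\#V}{\#\Lambda}\log Z(\Lambda).
\end{align*}
We claim that $\varphi\le0$.

Cut $\Lambda$ into equal halves $\Lambda_\pm$ by two hyperplanes perpendicular to an axis and passing midway between sites. Let $\vartheta$ be the reflection that exchanges the halves. Each edge between the halves joins a site to its mirror image. Put $V_\pm=V\cap\Lambda_\pm$ and $V^\pm=V_\pm\cup\vartheta V_\pm$. Let $F$ be a set of edges between the halves. If $V_\pm$ contains all the endpoints of $F$ in $\Lambda_\pm$, let $f_\pm(F)$ be the value of $Z$ on $V_\pm$ with these endpoints removed. Otherwise let $f_\pm(F)=0$. Then
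\begin{align*}
Z(V)=\sum_Fx^{\#F}f_+(F)f_-(F),\qquad Z(V^\pm)=\sum_Fx^{\#F}f_\pm(F)^2.
\end{align*}
The Cauchy--Schwarz inequality and $\#V^++\#V^-=2\#V$ give $2\varphi(V)\le\varphi(V^+)+\varphi(V^-)$. So if $V$ maximizes $\varphi$, then $V^+$ and $V^-$ do too.

Suppose that a maximizer contains a box with a side of length $b\le n/2$. Reflecting along a face of the box, we get a maximizer that contains a box with this side doubled. Starting from a single site and repeating, we see that if any nonempty set is a maximizer, then so is $\Lambda$. Since $\varphi(\varnothing)=\varphi(\Lambda)=0$, the claim follows.

Now embed $S$ in $\Lambda$ and let $n\to\infty$. We obtain $Z_S(x)\le\exp(\#S\cdot\Pi_d(x))$. The number of placements of $\ell$ dimers is at most $x^{-\ell}Z_S(x)$. Take the infimum over $x$ and use \eqref{Legendre}. \qed

\section{Future Directions}
The convergence of \eqref{pseries} on the whole of $[0,1]$ remains open. Our argument stops at distance $e^{-cd}$ from $p=1$, because Theorem \ref{fixed} allows a memory only of order $d$. Convergence on $[0,1]$ would follow from the conjecture of \cite{BFP} that every $a_s(d)$ is positive. It also remains to decide whether \eqref{series} diverges at the particular point $p=1$.

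\end{document}
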